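\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\one}{\mathbf{1}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{The discriminant and disk counts in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

This paper deals with counts of holomorphic disks through prescribed points of a Lagrangian submanifold. Let $L^n\subset (M^{2n},\omega)$, $n\ge 2$, be a closed, connected, monotone Lagrangian with an orientation and a spin structure. Choose distinct points $P,Q,R\in L$ and a generic compatible almost complex structure $J$. The following question was raised by Biran and Cornea \cite{BC3}.

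\subsubsection*{Problem} For each relative class $\la$ of Maslov index $2n$, evaluate the signed number $n_{PQR}(\la)$ of $J$-holomorphic disks in the class $\la$ whose boundary visits $P,Q,R$ in this cyclic order.

\medskip
These numbers change with $J$ and with the points, so one looks for formulae that express them through disks of smaller Maslov index. We collect them in the element $n_{PQR}=\sum_\la n_{PQR}(\la)T^\la$ of the group ring $\La=\Q[H_2^D]$, where $H_2^D$ is the image of $\pi_2(M,L)$ in $H_2(M,L)$.

\subsection{An enumerative invariant in every dimension}
The main result of \cite{BC3} concerns the $2$-torus. Join $P,Q,R$ by three paths. Let $n_P\in\La$ count the disks of Maslov index $2$ through $P$ that cross the path $QR$, and define $n_Q,n_R$ likewise. By \cite[Theorem 6.2.2]{BC3},
\begin{equation}\label{eq:BC}
\Delta=4n_{PQR}+n_P^2+n_Q^2+n_R^2-2n_Pn_Q-2n_Qn_R-2n_Rn_P
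\end{equation}
for an invariant $\Delta$ of $L$, provided that each $T^\la$ is replaced by $\rho(\la)$, where $\rho:H_2^D\to\C^*$ is a representation for which the twisted Floer homology of $L$ is non-zero. Thus \eqref{eq:BC} says nothing about displaceable tori, and in general it does not separate the classes $\la$. As an identity in $\La$ it is false (\S\ref{sb:ex2}).

We remove the restriction on the dimension and the restriction on $\rho$. Let $L$ be a torus of any dimension $n$, and identify $H_1(L;\Z)$ with $\Z^n$. For $\mu(\beta)=2$ let $\nu(\beta)$ be the signed number of disks in the class $\beta$ through a generic point. Put
\[
W=\sum_\beta\nu(\beta)T^\beta,\qquad
W_i=\sum_\beta\nu(\beta)(\partial\beta)_iT^\beta,\qquad
W_{ij}=\sum_\beta\nu(\beta)(\partial\beta)_i(\partial\beta)_jT^\beta,
\]
and define the \emph{discriminant}
\[
\Delta=(-1)^{n(n-1)/2}\det(W_{ij})\in\La .
\]
It depends neither on $J$ nor on the basis of $H_1(L;\Z)$. For $n=2$ it specializes to the left-hand side of \eqref{eq:BC}. We prove in Theorem~\ref{t:main} that
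\begin{equation}\label{eq:main}
\Delta=2^n\Bigl(n_{PQR}+c_{PQR}+\sum_{i=1}^nW_i\,\sigma_i\Bigr)\quad\text{in }\La,
\end{equation}
with no assumption on Floer homology. The terms $c_{PQR}$ and $\sigma_i$ are given by closed formulae. They depend on two auxiliary Morse functions and involve only disks of Maslov index at most $2n-2$.

\subsection{Formula \eqref{eq:main}: its meaning and a counterpart for general Lagrangians}
The main points are the following.
\begin{itemize}
\item[-] The coefficient of $T^\la$ in \eqref{eq:main} evaluates $n_{PQR}(\la)$. This answers the Problem for all monotone tori.
\item[-] The twisted Floer homology is non-zero exactly when all the $W_i$ vanish at $\rho$. The hypothesis in \eqref{eq:BC} therefore serves only to remove the last sum in \eqref{eq:main}. For $n=2$, what remains is the relation from which \eqref{eq:BC} is derived in \cite{BC3}.
\item[-] $2^{-n}\Delta$ is the natural main term. For a toric fibre with its standard complex structure, its coefficients are, up to sign, the mean numbers of disks through three random points.
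\item[-] A class-by-class formula exists for every $L$ whose universal cover is not a closed rational homology sphere, and for any number $k\ge2$ of points (Theorem~\ref{t:split}). It expresses the count through pairs of disks of smaller Maslov index.
\end{itemize}
The last statement strengthens the other enumerative theorem of \cite{BC3}, Theorem 6.1.1 there. That theorem assumes that $L$ itself is not a rational homology sphere, treats $k=3$, and holds only at representations for which Floer homology is as large as possible.

Some topological hypothesis is needed, as the sphere shows (\S\ref{sb:exsphere}). For even-dimensional spheres an analogue of \eqref{eq:BC} is due to Biran and Membrez \cite[Theorem 7.A]{BM}. For cohomology spheres, corrected point counts give the open Gromov--Witten invariants studied in \cite{ST,Ko}. We do not obtain an analogue of the main term $\Delta$ for more than three points, and we use monotonicity throughout.

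\subsection{Structure of the paper}
In \S\ref{s:setting} we state the facts about the pearl complex on which we rely. In \S\ref{s:twisted} we weight its moduli spaces by the displacement of a boundary path and obtain three algebraic identities. In \S\ref{s:discr} these are integrated to an explicit chain homotopy between the quantum product and a Clifford product, whose top coefficient is \eqref{eq:main}. Section~\ref{s:split}, which is independent of \S\ref{s:twisted} and \S\ref{s:discr}, treats general Lagrangians. Examples are in \S\ref{s:ex}.

\section{Setting}\label{s:setting}

The manifold $M$ is tame and $L$ is as in the introduction. Since $L$ is oriented and monotone, Maslov indices are even, and each non-constant holomorphic disk or sphere has Maslov index at least $2$. We grade $\La$ by $\deg T^\beta=\mu(\beta)$. Tensor products of graded objects obey the Koszul sign rule.

\subsection{The pearl complex and the product}
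Let $f,g$ be Morse functions on $L$, each with a single maximum. Fix a metric so that they are Morse--Smale and in general position, and take $J$ generic. Let $\mathcal C_f$ be the free $\La$-module on the critical points of $f$, graded by $\deg x=n-|x|$, where $|x|$ is the Morse index. Define $\mathcal C_g$ in the same way. In both modules the maximum is denoted by $\one$. We write $\langle v,z\rangle$ for the coefficient of a critical point $z$ in $v$.

A \emph{trajectory} from $x$ to $z$ is a negative gradient line interrupted by finitely many non-constant holomorphic disks, each entered at $-1$ and left at $+1$. In the class $\beta$, trajectories have virtual dimension $|x|-|z|-1+\mu(\beta)$. The rigid ones, counted with weight $\pm T^\beta$, define the differential $d$.

A \emph{tree} from $(x,y)$ to $z$ consists of a central disk $u$, possibly constant, and three legs of the same kind as trajectories. The first leg uses $f$ and runs from $x$ to $u(e^{-2\pi i/3})$. The second leg and the outgoing leg use $g$, and run from $y$ to $u(e^{2\pi i/3})$ and from $u(1)$ to $z$. The virtual dimension is $|x|+|y|-|z|-n+\mu(\beta)$. The rigid trees define the product
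\[
\m:\mathcal C_f\otimes\mathcal C_g\to\mathcal C_g,\qquad \m(x\otimes y)=x*y .
\]
Put $d_\otimes=d\otimes1+1\otimes d$. The following is established in \cite{BC1} and \cite[\S3]{BC2}. For the signs see \cite[\S4.2]{Za} and \cite[Appendix A]{BC3}.

\begin{prop}\label{p:pearl}
For generic data:
\begin{enumerate}[(i)]
\item The spaces of trajectories and of trees of virtual dimension at most $1$ are regular. They are finite in dimension $0$.
\item In dimension $1$ the strata fit together into a $1$-manifold, along the configurations in which a flow line shrinks or a disk splits. Its ends are the configurations broken once at a critical point. The only further ends occur for trajectories from a point $x$ to itself with $\mu=2$, where the two marked points of the disk can collide.
\item The signs can be chosen so that the oriented count of the ends of these $1$-manifolds is, term by term, the identity $d^2=0$, respectively $d\m=\m d_\otimes$.
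\item $d\one=0$, and $\one*y=y$ for all $y\in\mathcal C_g$.
\end{enumerate}
\end{prop}

\subsection{Conventions on signs}
We use nothing about signs beyond Proposition~\ref{p:pearl}. Minima are oriented as positive points. A disk through three points is counted with the sign it has in the product. This is the local degree of the evaluation map, up to a factor depending only on $n$. Similarly, $\nu(\beta)$ is the degree of the one-point evaluation map, up to an overall sign that is fixed in Proposition~\ref{p:twisted}.

\section{Twisted coefficients}\label{s:twisted}

In this section and the next, $L=\R^n/\Z^n$ and the functions $f,g$ are perfect.

\subsection{Weighted counts}
Fix a lift $\tilde x\in\R^n$ of every critical point $x$. A trajectory from $x$ to $z$ determines a path in $L$: follow the flow lines, and on each disk run counterclockwise along the boundary from the entry to the exit. For a tree from $(x,y)$ to $z$, apply the same rule to the first leg, the central disk and the outgoing leg. This path does not visit the entry of the second leg. In both cases the lift starting at $\tilde x$ ends at $\tilde z+\xi$ for some $\xi\in\Z^n$, which we call the \emph{displacement}.

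Let $a=(a_1,\dots,a_n)$ be formal variables. Define $\delta(a)$ and $\m(a)$ like $d$ and $\m$, with the additional weight $e^{\langle a,\xi\rangle}$. We need the derivatives
\[
d_i=\partial_{a_i}\delta(0),\qquad d_{ij}=\partial_{a_i}\partial_{a_j}\delta(0),\qquad \m_i=\partial_{a_i}\m(0).
\]
They count rigid trajectories with the integer weights $\xi_i$ and $\xi_i\xi_j$, and rigid trees with the weight $\xi_i$.

The classical part of $\delta(a)$, that is, the part with $\beta=0$, is the Morse differential for the local system with monodromy $e^{\langle a,\cdot\rangle}$. Its derivative in $a_i$ is the connecting homomorphism of the extension of trivial local systems classified by the $i$-th coordinate class in $H^1(L)$. So the classical part of $d_i$ is the cap product with that class, up to a sign depending only on the degree.

\begin{prop}\label{p:twisted}
Put $W(a)=\sum_\beta\nu(\beta)e^{\langle a,\partial\beta\rangle}T^\beta$. For a suitable overall sign of $\nu$,
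\[
\delta(a)^2=\bigl(W(a)-W\bigr)\,\mathrm{id},\qquad
\delta(a)\,\m(a)=\m(a)\bigl(\delta(a)\otimes1+1\otimes d\bigr).
\]
\end{prop}

\begin{proof}
Up to reparametrization, the boundary path varies continuously over the compactified $1$-manifolds of Proposition~\ref{p:pearl}(ii). Hence $\xi$ is constant on each component, and we may count the ends with the weight $e^{\langle a,\xi\rangle}$. When a trajectory breaks, or a tree breaks on its first or outgoing leg, the displacements of the two pieces add up to $\xi$. When a tree breaks on its second leg, the trajectory that splits off does not contribute to $\xi$. By (iii) this gives the second identity. It also shows that $\delta(a)^2$ is accounted for by the exceptional ends in (ii).

The space of Maslov $2$ disks with two boundary points is an interval bundle over the space of disks with one boundary point. So each disk of class $\beta$ through $x$ gives two exceptional ends, of opposite signs. At one of them the counterclockwise arc from $-1$ to $+1$ shrinks, and $\xi=0$. At the other it becomes the whole boundary, and $\xi=\partial\beta$. The sign of the latter end is the sign of the disk times a factor depending only on $n$ and $|x|$. Therefore
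\[
\delta(a)^2x=\epsilon_{|x|}\bigl(W(a)-W\bigr)x,\qquad \epsilon_{|x|}=\pm1 .
\]
If $W(a)=W$ we are done. Otherwise, for $1\le k\le n$ choose $x,y$ of indices $k,k-1$ such that $c(a)=\langle\delta(a)x,y\rangle\in\Q[[a]]$ is non-zero. They exist by the description of the classical part of $d_i$. As $\delta(a)$ commutes with its square,
\[
(\epsilon_k-\epsilon_{k-1})\,c(a)\,\bigl(W(a)-W\bigr)=0 .
\]
Since $c(a)$ is not a zero divisor in $\La[[a]]$, all the $\epsilon_k$ agree. We absorb their common value into $\nu$.
\end{proof}

Differentiating at $a=0$ gives
\begin{align}
dd_i+d_id&=W_i,\label{eq:d1}\\
d_id_j+d_jd_i&=W_{ij}-(dd_{ij}+d_{ij}d),\label{eq:d2}\\
d_i\m-\m(d_i\otimes1)&=\m_id_\otimes-d\m_i.\label{eq:d3}
\end{align}

\subsection{A basis of the pearl complex}
For $I=\{i_1<\dots<i_k\}$ define, in $\mathcal C_f$ and in $\mathcal C_g$,
\[
e_I=\frac1{k!}\sum_{\pi\in S_k}\sgn(\pi)\,d_{i_{\pi(1)}}\cdots d_{i_{\pi(k)}}\one .
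\]

\begin{lem}\label{l:basis}
The $e_I$ form a $\La$-basis. Define $\iota_ie_I=(-1)^{j-1}e_{I\setminus\{i\}}$ if $i=i_j$, and $\iota_ie_I=0$ if $i\notin I$. Then $d=\sum_iW_i\iota_i$.
\end{lem}

\begin{proof}
The classical part of $e_I$ is, up to sign, the class of the coordinate subtorus of codimension $k$ determined by $I$. All other terms of $e_I$ involve critical points of higher index. So the matrix of the $e_I$ is block triangular, with diagonal blocks invertible over $\Z$. To compute $de_I$, move $d$ to the right using \eqref{eq:d1}, and use $d\one=0$.
\end{proof}

In particular, the homology twisted by a representation $\rho$ is non-zero if and only if all $W_i$ vanish at $\rho$, as in \cite[Proposition 3.3.1]{BC3}.

\subsubsection{Relation to previous works}
The first identity of Proposition~\ref{p:twisted} says that $\delta(a)$ is a matrix factorization. Pearl complexes were used in this way by Cho, Hong and Lau \cite{CHL}. At a critical point of $W$, the Floer homology is the Clifford algebra of the Hessian \cite{Cho,BC3}, and Smith \cite{Sm} determined its $A_\infty$-structure. At such a point, the case of \eqref{eq:main} without the last sum can be deduced from this Clifford structure. To reach the individual classes $\la$ we need the chain-level identity over $\La$ proved below. The use of exponentials in odd variables is borrowed from Quillen's superconnections \cite{Qu}.

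\section{The discriminant and enumerative geometry}\label{s:discr}

\subsection{The formula}
Choose $f$ with minimum $R$, and $g$ with minimum $Q$ and maximum $P$. Denote the elements $e_{\{1,\dots,n\}}$ of the two complexes by
\[
\widehat R=\sum_xr_x\,x\in\mathcal C_f,\qquad \widehat Q=\sum_ys_y\,y\in\mathcal C_g .
\]
Their classical parts give $r_R=s_Q=\pm1$. Let $\theta_{PQR}\in\La$ count the trees from $(R,Q)$ to $P$ that contain at least two non-constant disks. The first correction term is
\begin{equation}\label{eq:c}
c_{PQR}=\theta_{PQR}+\sum_{(x,y)\ne(R,Q)}r_x\,s_y\,\langle x*y,P\rangle .
\end{equation}

For the second, adjoin variables $\eta_1,\dots,\eta_n,\zeta_1,\dots,\zeta_n$ of degree $-1$. They anticommute with each other and with everything of odd degree. Put
\begin{gather*}
X=\sum_i\eta_id_i,\qquad Y=\sum_i\zeta_id_i,\qquad U_t=tX+Y,\\
q=\sum_{i,j}W_{ij}\eta_i\zeta_j,\qquad Z=\sum_{i,j}\eta_i\zeta_jd_{ij},\qquad K=\sum_i\eta_i\m_i .
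\end{gather*}
Here $X,Y,U_t,q$ are nilpotent of degree $0$, while $Z$ and $K$ have degree $-1$. Define $\Sigma=\Sigma_2-\Sigma_1$, where
\begin{align*}
\Sigma_1&=\int_0^1e^{(1-t)X}K\bigl(e^{tX}\one\otimes e^Y\one\bigr)\,dt,\\
\Sigma_2&=\int_0^1\!\!\int_0^1(1-\tau)\,e^{-tq/2}\,e^{(1-t)X}e^{\tau U_t}\,Z\,e^{(1-\tau)U_t}\one\;d\tau\,dt .
\end{align*}
The integrands are polynomial in $t$ and $\tau$. Writing $[\,\cdot\,]$ for the coefficient of $\eta_1\cdots\eta_n\zeta_1\cdots\zeta_n$, we set
\begin{equation}\label{eq:sigma}
\sigma_i=(-1)^{n+1}\bigl\langle\,[(\iota_i+\eta_i+\zeta_i)\Sigma]\,,P\bigr\rangle\in\La .
\end{equation}

\begin{thm}\label{t:main}
Let $L$ be a monotone Lagrangian torus of dimension $n\ge2$. For any distinct $P,Q,R\in L$ and generic data as above,
\[
\Delta=2^n\Bigl(n_{PQR}+c_{PQR}+\sum_{i=1}^nW_i\,\sigma_i\Bigr)\quad\text{in }\Q[H_2^D].
\]
The terms \eqref{eq:c} and \eqref{eq:sigma} involve only disks of Maslov index at most $2n-2$. In particular, for each class $\la$, the coefficient of $T^\la$ on the right is independent of $P,Q,R,J$ and of the Morse data.
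\end{thm}

The proof has two steps. We first compare the whole chain-level product with the Clifford product, and then extract one coefficient.

\subsection{The product and the Clifford product}
For a linear combination $\psi$ of the vectors $\eta$ and $\zeta$, put
\[
w(\psi)=\sum_iW_i\psi_i,\qquad X_\psi=\sum_i\psi_id_i,\qquad \nabla_\psi=d+w(\psi),
\]
and abbreviate $\nabla=\nabla_{\eta+\zeta}$.

\begin{prop}\label{p:homotopy}
In $\mathcal C_g$, with the odd variables adjoined,
\begin{equation}\label{eq:homotopy}
(e^X\one)*(e^Y\one)=e^{-q/2}e^{X+Y}\one+\nabla\Sigma .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:d1}, $dX_\psi-X_\psi d=-w(\psi)$, and $w(\psi)$ commutes with $X_\psi$. Hence
\begin{equation}\label{eq:move}
e^{X_\psi}\nabla_{\psi'}=\nabla_{\psi+\psi'}e^{X_\psi},\qquad
d\,e^{X_\psi}\one=-w(\psi)\,e^{X_\psi}\one .
\end{equation}

\emph{Step 1.} Multiplying \eqref{eq:d3} on the left by $\eta_i$ and summing gives
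\[
X\m-\m(X\otimes1)=dK+Kd_\otimes .
\]
Let $v_t=e^{tX}\one\otimes e^Y\one$ and $H(t)=e^{(1-t)X}\m(v_t)$. Then $H(1)$ is the left-hand side of \eqref{eq:homotopy}, and $H(0)=e^Xe^Y\one$ by Proposition~\ref{p:pearl}(iv). By \eqref{eq:move}, $d_\otimes v_t=-w(t\eta+\zeta)v_t$. Since $K$ is odd,
\[
H'(t)=-e^{(1-t)X}(dK+Kd_\otimes)v_t=-e^{(1-t)X}\nabla_{t\eta+\zeta}Kv_t=-\nabla e^{(1-t)X}Kv_t .
\]
Integrating, we obtain
\begin{equation}\label{eq:step1}
(e^X\one)*(e^Y\one)=e^Xe^Y\one-\nabla\Sigma_1 .
\end{equation}

\emph{Step 2.} By \eqref{eq:d2},
\[
YX-XY=\sum_{i,j}\eta_i\zeta_j(d_id_j+d_jd_i)=q-(dZ+Zd).
\]
Write $U=U_t$. The $\tau$-derivative of $e^{\tau U}Xe^{(1-\tau)U}$ is $e^{\tau U}(YX-XY)e^{(1-\tau)U}$. So Duhamel's formula gives
\begin{align*}
\frac{d}{dt}e^U-Xe^U&=\int_0^1\bigl(e^{sU}Xe^{(1-s)U}-Xe^U\bigr)\,ds\\
&=\int_0^1(1-\tau)\,e^{\tau U}(YX-XY)e^{(1-\tau)U}\,d\tau .
\end{align*}
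For $F(t)=e^{(1-t)X}e^{U_t}\one$ it follows that
\[
F'(t)=\frac q2F(t)-\int_0^1(1-\tau)\,e^{(1-t)X}e^{\tau U}(dZ+Zd)e^{(1-\tau)U}\one\,d\tau .
\]
Since $Z$ is odd, \eqref{eq:move} shows that
\[
(dZ+Zd)e^{(1-\tau)U}\one=\nabla_{(1-\tau)(t\eta+\zeta)}Ze^{(1-\tau)U}\one .
\]
Moving this $\nabla_{(1-\tau)(t\eta+\zeta)}$ to the left past $e^{(1-t)X}e^{\tau U}$ turns it into $\nabla$. Now multiply by $e^{-tq/2}$ and integrate over $t\in[0,1]$. As $F(0)=e^Xe^Y\one$ and $F(1)=e^{X+Y}\one$, we get
\[
e^{-q/2}e^{X+Y}\one-e^Xe^Y\one=-\nabla\Sigma_2 .
\]
Together with \eqref{eq:step1} this proves \eqref{eq:homotopy}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}
We apply $[\,\cdot\,]$ to \eqref{eq:homotopy}.

The parts of $e^X\one$ and $e^Y\one$ of top order in the odd variables are
\[
(-1)^{n(n-1)/2}\eta_1\cdots\eta_n\widehat R\qquad\text{and}\qquad(-1)^{n(n-1)/2}\zeta_1\cdots\zeta_n\widehat Q .
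\]
As $\widehat R$ has degree $n$, the left-hand side gives $(-1)^n\widehat R*\widehat Q$.

On the right, pass to the variables $\eta$ and $\psi=\eta+\zeta$. This leaves the top monomial unchanged. The element $e^{X+Y}\one$ involves only $\psi$, and $q=\sum W_{ij}\eta_i\psi_j$ because $(W_{ij})$ is symmetric. So only $q^n$ can supply all the $\eta_i$, and it then supplies all the $\psi_j$ as well. Since
\[
q^n/n!=(-1)^{n(n-1)/2}\det(W_{ij})\,\eta_1\cdots\eta_n\zeta_1\cdots\zeta_n,
\]
we find $[e^{-q/2}e^{X+Y}\one]=(-2)^{-n}\Delta\,\one$. By Lemma~\ref{l:basis}, $\nabla=\sum_iW_i(\iota_i+\eta_i+\zeta_i)$. Taking the coefficient of $P=\one$ therefore gives
\begin{equation}\label{eq:top}
2^{-n}\Delta=\langle\widehat R*\widehat Q,P\rangle+\sum_iW_i\sigma_i .
\end{equation}

Next consider the trees from $(R,Q)$ to $P$. Their total Maslov index is $2n$. A flow line leaving a minimum, or arriving at a maximum, is constant. Suppose that such a tree contains exactly one non-constant disk. If this disk lay on a leg, the central disk and the other two legs would be constant, and two of $P,Q,R$ would coincide. So it is the central disk, and it sends $1,e^{2\pi i/3},e^{4\pi i/3}$ to $P,Q,R$. Thus
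\[
\langle R*Q,P\rangle=n_{PQR}+\theta_{PQR}.
\]
As $r_Rs_Q=1$, we get $\langle\widehat R*\widehat Q,P\rangle=n_{PQR}+c_{PQR}$, and \eqref{eq:top} is the stated formula.

It remains to bound the Maslov indices. Each tree counted by $\theta_{PQR}$ has at least two disks, so each of them has index at most $2n-2$. The coefficients $r_x$ and $s_y$ have degrees $|x|,|y|\le n\le 2n-2$. For $(x,y)\ne(R,Q)$, the element $\langle x*y,P\rangle$ has even degree $2n-|x|-|y|<2n$. Finally, $(\iota_i+\eta_i+\zeta_i)\Sigma$ has degree $-2$, so $\sigma_i$ has degree $2n-2$. It is a polynomial in the $W_{jl}$ and in the matrix entries of $d_j,d_{jl},\m_j$, all of which have non-negative degree. Hence no entry of degree above $2n-2$ occurs in it. \qed

\subsection{Lagrangian $2$-tori}
We check that Theorem~\ref{t:main} contains the result of \cite{BC3}. Let $n=2$. Up to a common sign, $\widehat R=R+r\one$ and $\widehat Q=Q+s\one$. Write
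\[
R*Q=\alpha Q+(n_{PQR}+\theta_{PQR})\one,\qquad R*\one=Q-\kappa\one .
\]
Modulo the ideal $(W_1,W_2)$, equation \eqref{eq:homotopy} gives $\widehat R*\one\equiv\widehat Q$ and $\widehat R*\widehat Q\equiv\frac14\Delta\one$. Explicitly,
\[
r-\kappa\equiv s,\qquad \alpha+r+s\equiv0,\qquad n_{PQR}+\theta_{PQR}+s(r-\kappa)\equiv\tfrac14\Delta .
\]
Hence $\alpha+\kappa\equiv-2s$, and
\[
\Delta\equiv4(n_{PQR}+\theta_{PQR})+(\alpha+\kappa)^2 .
\]
This is the relation $\Delta=\sigma^2+4\tau$ of \cite[\S6.2]{BC3}. There the three correction terms are evaluated for Morse functions adapted to the triangle, which yields \eqref{eq:BC}.

\section{Splitting formulae for general Lagrangians}\label{s:split}

Now $L$ is any Lagrangian as in \S\ref{s:setting}, and $p:\widetilde L\to L$ is its universal cover. Fix $k\ge2$, generic points $P_1,\dots,P_k\in L$, and a class $\la$ with
\[
\mu(\la)=(k-1)(n-1)+2 .
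\]
Let $n_{P_1\dots P_k}(\la)$ be the signed number of disks in the class $\la$ with boundary marked points $z_1,\dots,z_k$, in cyclic order, mapped to $P_1,\dots,P_k$.

We assume that $\widetilde L$ is not a closed rational homology sphere. This holds when $\pi_1(L)$ is infinite. By transfer, it also holds when $L$ is not a rational homology sphere.

\subsection{Disks through $k$ points}

\begin{lem}\label{l:cycles}
There are an integer $N\ge1$ depending only on $L$, transverse maps $A,B\to\widetilde L$ of closed oriented manifolds whose dimensions are positive and add up to $n$, and a proper map $\ell\to\widetilde L$ of an oriented $1$-manifold, such that
\[
\partial\ell=N\,p^{-1}(P_1)-A\cap B .
\]
If $\pi_1(L)$ is infinite, we can take $N=1$ and $A=B=\emptyset$.
\end{lem}

\begin{proof}
If $\widetilde L$ is not compact, exhaust it by compact sets whose complements have no relatively compact component. Join each lift of $P_1$ to infinity by a ray that avoids the largest of these sets not containing the lift. These rays form a locally finite family, which we take as $\ell$.

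If $\widetilde L$ is compact, Poincar\'e duality gives homology classes of complementary positive dimensions with non-zero intersection number. By Thom's theorem, suitable multiples are represented by manifolds $A$ and $B$. We may arrange that $A\cdot B=N|\pi_1(L)|$ with $N\geq 1$. The $0$-cycle $N\,p^{-1}(P_1)-A\cap B$ then has degree zero, so it bounds.
\end{proof}

Fix a lift $\widetilde P_k$ of $P_k$. Given a disk $u$ with $u(z_j)=P_j$ for $j\ge2$, consider the counterclockwise boundary arc from $z_k$ to $z_2$. For $k=2$ this is the whole boundary. Let $\tilde u$ be the lift of $u$ along this arc that starts at $\widetilde P_k$. We define two spaces of such disks in the class $\la$.
\begin{itemize}
\item[-] In $\mathcal M(\ell)$ the arc carries a marked point $z_1$ with $\tilde u(z_1)\in\ell$.
\item[-] In $\mathcal M(A,B)$ it carries two marked points $z_1',z_1''$, in this order, with $\tilde u(z_1')\in A$ and $\tilde u(z_1'')\in B$.
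\end{itemize}
The incidence conditions are understood as fibre products. Both spaces have virtual dimension $1$.

Let $\mathcal N(\ell)$ and $\mathcal N(A,B)$ be defined by the same conditions for nodal disks made of two non-constant disks joined at a boundary point. Each of the two components has Maslov index at most $\mu(\la)-2$. We orient these sets as boundary strata of $\mathcal M(\ell)$ and $\mathcal M(A,B)$, with one overall sign for each set, fixed in the proof. These are the fibre product orientations, up to signs that depend only on the combinatorial type \cite[Chapter 8]{FOOO}.

\begin{thm}\label{t:split}
For generic $J$, and for $P_1,\dots,P_k,A,B,\ell$ in general position, the sets $\mathcal N(\ell)$ and $\mathcal N(A,B)$ are finite, and
\[
N\cdot n_{P_1\dots P_k}(\la)=\#\mathcal N(\ell)+\#\mathcal N(A,B).
\]
\end{thm}

\subsection{Proof of Theorem~\ref{t:split}}
Simple disks are called \emph{absolutely distinct} if none has its image in the union of the images of the others. We use three known facts.
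\begin{enumerate}[(a)]
\item A non-constant holomorphic disk $u$ is cut by a graph into finitely many pieces. Each piece covers a simple disk $v_j$, boundary to boundary, with some degree $m_j\ge1$, and $[u]=\sum m_j[v_j]$ \cite{La}.
\item Let $n\ge3$ and let $J$ be generic. Then every non-constant disk covers a single simple disk. If two simple disks meet in infinitely many points, then the image and the boundary of one are contained in the image and the boundary of the other \cite[\S3.2]{BC1}.
\item For generic $J$, the spaces of absolutely distinct simple disks are regular, and evaluation at distinct boundary points is transverse to the diagonals of $L$. This is the standard transversality argument; see \cite[\S3.4, \S6.2]{MS} and \cite[\S3]{BC1}.
\end{enumerate}

\begin{lem}\label{l:compact}
A stable disk in the class $\la$ that satisfies the conditions defining $\mathcal M(\ell)$ or $\mathcal M(A,B)$ is regular and is of one of the following kinds:
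\begin{enumerate}[(1)]
\item a simple disk;
\item a simple disk with a constant bubble carrying $z_1'$ and $z_1''$;
\item two absolutely distinct simple disks joined at a boundary node, with $z_1$ not mapped to $\partial\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
Call a \emph{bouquet} a family $v_1,\dots,v_s$ of absolutely distinct simple disks, joined in a tree by $s-1$ pairs of boundary points with equal images. The disk $v_j$ contributes $n-3+\mu(v_j)$ parameters. Each edge of the tree adds at most two marked points and imposes $n$ conditions. By (c), bouquets form countably many manifolds of dimension at most
\[
n-3+\sum_j\mu(v_j)-(s-1).
\]
By Sard's theorem we may take the constraints, projected to $L$, transverse to all boundary evaluation maps on these manifolds. Requiring the boundary of a bouquet to meet a constraint of codimension $c$ then lowers the dimension by $c-1$. For either set of constraints the total loss is $(k-1)(n-1)+(n-2)$. So the bouquets that satisfy them have dimension at most
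\begin{equation}\label{eq:dim}
1-\Bigl(\mu(\la)-\sum_j\mu(v_j)\Bigr)-(s-1).
\end{equation}
We may also assume that $p(\ell),p(A),p(B)$ avoid $P_2,\dots,P_k$. The boundary of our stable disk is then connected and is not a point.

Suppose $n\ge3$. Discard the spheres and the constant components. Replace each remaining disk by its underlying simple disk. Then successively discard any disk whose image and boundary lie in those of another. By (b), the remaining disks are absolutely distinct and the union of their boundaries is unchanged. So they form a bouquet satisfying the constraints. Removing a non-constant component or a multiplicity lowers the Maslov index by at least $2$, which would make \eqref{eq:dim} negative. Hence nothing non-constant was removed, and $s\le2$.

Suppose $n=2$. Then only $\ell$ occurs, and $k-1=\mu(\la)-2$. The boundary of a simple disk $v$ contains at most $\mu(v)-1$ of the points $P_2,\dots,P_k$. Apply (a) to all non-constant disk components, and let $v_1,\dots,v_s$ be the resulting simple disks, one for each piece. Then
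\[
\mu(\la)-2\le\sum_j\bigl(\mu(v_j)-1\bigr)\le\mu(\la)-s .
\]
As Maslov indices are even, $s\le2$ and $\sum\mu(v_j)=\mu(\la)$. So there are no spheres and all degrees equal $1$. If $s=1$, the only non-constant component is simple.

If $s=2$, each $v_j$ passes through exactly $\mu(v_j)-1\ge1$ of the points, and these two sets of points are complementary. Only countably many simple disks of index $\mu(v_j)$ pass through the $j$-th set. Each of them meets $L$ in a set of measure zero, because $L$ is totally real. So, for generic points, neither disk meets the points of the other, and $v_1,v_2$ are absolutely distinct. The bouquets of two such disks through $P_2,\dots,P_k$ have dimension $0$. Hence the boundaries of $v_1$ and $v_2$ share no arc, and they cannot be two pieces of one disk. They are therefore two simple components.

In all dimensions we are left with one or two non-constant components, simple and absolutely distinct. A constant component would force two special points on these to coincide. Such a coincidence lowers \eqref{eq:dim} by one more, and so does the condition that $z_1$ be mapped to $\partial\ell$. Neither can occur when $s=2$. When $s=1$, marked points with disjoint constraints cannot coincide, which leaves only $z_1'=z_1''$. Regularity follows from (c) and the choice of the constraints.
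\end{proof}

Under Gromov convergence \cite{Fr}, boundary arcs converge uniformly after reparametrization, and so do their lifts. As $\ell$ is proper, the spaces of stable disks in Lemma~\ref{l:compact} are compact. In particular, their zero-dimensional strata are finite. By the gluing theorem for regular nodal disks (\cite[\S4]{BC1}, \cite[Chapter 7]{FOOO}), each disk of kind (3) is the limit of exactly one end. Thus $\mathcal M(\ell)$ and $\mathcal M(A,B)$ compactify to oriented $1$-manifolds with boundary.

Let $n'$ be the signed number of disks through $P_2,\dots,P_k$ with $\tilde u(z_1)\in A\cap B$, where each point of $A\cap B$ carries its intersection sign. The boundary of the first $1$-manifold consists of $\mathcal N(\ell)$ and of the disks with $\tilde u(z_1)\in\partial\ell$. For a disk through $P_1$, the point $\tilde u(z_1)$ is exactly one of the lifts of $P_1$. With the appropriate overall sign on $\mathcal N(\ell)$, Lemma~\ref{l:cycles} gives
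\[
N\cdot n_{P_1\dots P_k}(\la)-n'=\#\mathcal N(\ell).
\]
The boundary of the second consists of $\mathcal N(A,B)$ and of the disks of kind (2), which are the ones counted by $n'$. With the appropriate overall sign on $\mathcal N(A,B)$, this gives $n'=\#\mathcal N(A,B)$. Adding the two equations proves the theorem. \qed

\subsubsection{Relation to previous works}
The collision of $z_1'$ and $z_1''$ is a geometric form of the associativity argument in the proof of \cite[Theorem 6.1.1]{BC3}. The reduction to simple disks follows \cite{BC1} and, for $n=2$, Welschinger \cite{We}. Lifting boundary arcs to the universal cover is an idea used by Damian \cite{Da} in Floer homology.

\section{Examples}\label{s:ex}

\subsection{Toric fibres}
Let $L$ be the monotone fibre of a toric Fano manifold with its standard complex structure. By Cho and Oh \cite{CO}, the Maslov $2$ disks lie in classes $\beta_1,\dots,\beta_r$ that form a basis of $H_2^D$. They satisfy $\nu(\beta_i)=\pm1$, and $\partial\beta_i=v_i$ is the $i$-th facet normal. A disk in the class $\sum k_i\beta_i$ is given by Blaschke products $b_i$ of degrees $k_i$, and its boundary is
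\[
z\mapsto x+\frac1{2\pi}\sum_iv_i\arg b_i(z).
\]

A disk of Maslov index $2n$ can contain a generic triple only if the $v_i$ with $k_i>0$ span $\R^n$. In that case $\la=\sum_{i\in I}\beta_i$ with $|I|=n$. A disk in this class with $u(1)=P$ is determined by the increments $(s_i,t_i)$ of $\frac1{2\pi}\arg b_i$ along the first two boundary arcs. Up to a null set, these range over $n$ copies of the triangle $\{s,t>0,\ s+t<1\}$. The disk passes through $Q$ and $R$ when
\[
\sum_{i\in I}s_iv_i=Q-P,\qquad \sum_{i\in I}t_iv_i=R-Q\quad\text{in }L .
\]
So the mean number of such disks, over all triples, is $2^{-n}\det(v_i)_{i\in I}^2$. By the Cauchy--Binet formula, this is the absolute value of the coefficient of $T^\la$ in $2^{-n}\Delta$.

\subsection{Two-dimensional tori}\label{sb:ex2}
For the monotone product torus in $\C^2$ we have $W=\pm T^{\beta_1}\pm T^{\beta_2}$, and no disk in the class $2\beta_1$ passes through a generic triple. Take a small straight triangle. Exactly one of the three circles of class $\partial\beta_1$ through its vertices crosses the opposite side. So $T^{2\beta_1}$ has coefficient $1$ on the right of \eqref{eq:BC} and coefficient $0$ in $\Delta$. Thus \eqref{eq:BC} cannot hold in $\La$ without a further term such as the last sum in \eqref{eq:main}.

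For an arbitrary monotone $2$-torus, Theorem~\ref{t:split} gives a formula that needs no Morse functions. Let $u$ and $v$ run over the Maslov $2$ disks through $Q$ and $R$ respectively, with signs $\varepsilon(u)$ and $\varepsilon(v)$. For a crossing $x$ of their boundaries, let $\gamma_x$ be the lift to $\R^2$, starting at $\widetilde R$, of the path that follows $\partial v$ from $R$ to $x$ and then $\partial u$ from $x$ to $Q$. If $\ell$ is a locally finite family of rays from the lifts of $P$, then, up to a universal sign,
\[
n_{PQR}=\sum_{u,v}\ \sum_{x\in\partial u\cap\partial v}\varepsilon(u)\,\varepsilon(v)\,\sgn(x)\,(\gamma_x\cdot\ell)\,T^{[u]+[v]} .
\]

\subsection{Spheres}\label{sb:exsphere}
Let $L\cong S^n$ be the real locus of the quadric $z_0^2=z_1^2+\dots+z_{n+1}^2$. Its minimal Maslov number is $2n$, and the disks of this index are the halves of real conics. They are regular because the quadric is homogeneous. Three points of $L$ lie on a unique real conic, and exactly one of its halves meets them in the prescribed order. So the total count is $\pm1$, although there are no disks of smaller positive Maslov index. The topological hypothesis of Theorem~\ref{t:split} therefore cannot be dropped in any dimension.

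\end{document}
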